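# High order mass lumping with sparse inverses: constructions and an order barrier for isogeometric analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The banded lumped mass matrices of Voet, Sande and Buffa dominate the consistent mass matrix in the Loewner order and therefore never reduce the critical time step. However, they are only second order accurate. We show that the same guarantee is compatible with the full order $2p$ of splines of degree $p$, using symmetric positive definite mass matrices whose inverses are sparse. In the Kronecker product case we construct a monotone chain that starts at the row-sum matrix and in which an inverse of bandwidth $b$ gives order $2b+2$. The same bandwidth and order are attained on smooth non-separable single patches. A matching barrier shows that bandwidth $p-1$ is necessary for the full order. On multipatch and stabilized trimmed geometries, the full order is attained with a bounded number of nonzero entries per row.

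## 1 Introduction and background

Mass lumping replaces the mass matrix $M$ of a Galerkin method by a matrix $\tilde M$ whose inverse is cheap to apply. Voet, Sande and Buffa [1] proved that every symmetric positive definite $M$ admits a chain
$$\mathcal L(M)=P_1\succeq P_2\succeq\dots\succeq P_n=M ,$$
where $\mathcal L(M)$ is the row-sum lumped matrix and $P_i$ has bandwidth $i-1$. Hence these matrices underestimate all discrete eigenvalues and cannot worsen the stability of explicit time integration. The construction was extended to Kronecker products in [1] and to complex geometries in [2]. For splines, however, the observed convergence rate stays at two unless $P_i=M$. For the row-sum technique this rate was derived at low degree in [4], and Voet and Sande [3] note that a general proof is missing.

Higher rates have been observed with the approximate dual functions of Chui, He and Stöckler [5]. For the unweighted univariate Gram matrix of B-splines, these authors found explicit banded matrices that reproduce polynomials and bound the inverse from below. These matrices are used for mass lumping in [6, 7, 8], and [8] interprets them as inverses of modified mass matrices. They are tied to the parametric inner product. On mapped domains the resulting methods change the test functions and lose symmetry, and multipatch and trimmed geometries have remained a difficulty [2, 3]. The weight-adjusted approximation [9] is symmetric, but it requires linear solves and lies below $M$ rather than above it [10].

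In this article we keep the Galerkin space, the stiffness matrix and the inequality $\tilde M\succeq M$, and we ask for $\tilde M^{-1}$ to be sparse. We first prove a high order counterpart of the chain of [1] for every totally nonnegative positive definite matrix (Theorem 3.3). It contains the matrices of [5] as the case of a constant weight. For separable weights and arbitrary knots, an inverse of bandwidth $b$ then gives order $2b+2$ (Theorem 3.6). No matrix $\tilde M\succeq M$ with that bandwidth, or whose inverse has that bandwidth, does better on the standard model problem when $b\le p-2$ (Theorem 3.7). Finally, we remove separability without increasing the bandwidth (Theorem 4.2), and we remove the tensor product structure at the price of a wider stencil (Theorem 4.3).

Section 2 fixes the setting and defines the order of a lumping. Section 3 derives the resulting error estimates, the chain and the barrier. Section 4 treats general geometries, and Section 5 lists what remains open.

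## 2 Mass lumping in explicit dynamics

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. We consider the wave equation
$$\rho\,\partial_{tt}u-\nabla\cdot(a\nabla u)=\mathrm f\quad\text{in }\Omega\times(0,T],\qquad u=0\quad\text{on }\partial\Omega .$$
The density $\rho$ and the symmetric matrix $a$ are measurable, bounded and uniformly positive. On a single patch we work in the parametric domain, so that $\Omega=(0,1)^d$ and $\rho$ contains the Jacobian. We write $(\cdot,\cdot)_\rho$ and $\|\cdot\|_\rho$ for the weighted $L^2$ product and norm, and $\|\cdot\|_j$ for the $H^j$ norm. The constants in $\lesssim$ and $\asymp$ are independent of the mesh size $h$.

Let $V_h\subset H_0^1(\Omega)$ have a basis $\{B_i\}$, mass matrix $M$ and stiffness matrix $K$. We identify $v\in V_h$ with its coefficient vector and set $\|v\|_X^2=v^TXv$. The eigenvalues of the continuous problem, of $(K,M)$ and of $(K,\tilde M)$ are $\lambda_k$, $\lambda_{h,k}$ and $\tilde\lambda_{h,k}$, in ascending order. A matrix has *bandwidth* $b$ if its $(i,j)$ entry vanishes for $|i-j|>b$. The *moments* of a function $f$ are $y(f)=((f,B_i)_\rho)_i$.

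**Definition 2.1 (Inverse lumping).** A family of symmetric matrices $S$ is an *inverse lumping of order $2s$* if

- (L1) $\kappa^{-1}M^{-1}\preceq S\preceq M^{-1}$, with $\kappa$ independent of $h$;
- (L2) $y(f)^T(M^{-1}-S)\,y(f)\lesssim h^{2j}\|f\|_j^2$ for all integers $1\le j\le s$ and all $f\in H^j\cap H_0^1$.

The lumped mass matrix is $\tilde M=S^{-1}$. It is never formed, since an explicit time step only multiplies by $S$.

We will often work with the *defect*
$$\mathcal D_S(f)=\|f\|_\rho^2-y(f)^TS\,y(f)=\|f-\Pi f\|_\rho^2+y(f)^T(M^{-1}-S)\,y(f),$$
where $\Pi$ is the $L^2_\rho$ projector onto $V_h$. Thus $S\preceq M^{-1}$ if and only if $\mathcal D_S\ge0$ on $L^2$, and the bound $\mathcal D_S(f)\lesssim h^{2j}\|f\|_j^2$ implies (L2).

## 3 Mathematical properties of inverse lumping

### 3.1 Eigenvalues and transient solutions

The first theorem shows that order $2p$ in Definition 2.1 recovers the rates of the consistent mass.

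**Theorem 3.1.** Let $S$ be an inverse lumping of order $2s$.

1. $\tilde\lambda_{h,k}\le\lambda_{h,k}$ for all $k$.
2. Let $k\le m$ and $\lambda_m<\lambda_{m+1}$. Assume that the first $m$ eigenfunctions belong to $H^s$ and can be approximated from $V_h$ with $H^1$ error $O(h^p)$. Then $|\lambda_k-\tilde\lambda_{h,k}|\lesssim h^{2s}+h^{2p}$ for small $h$.
3. Let $u\in C^3([0,T];H^s\cap H_0^1)$ solve the wave equation and let $w$ be its Ritz projection. The semi-discrete solution $\tilde u_h$ with mass $\tilde M$ and initial data $w(0),\dot w(0)$ satisfies
$$\max_t\|u-\tilde u_h\|_0\lesssim h^{s+1}+\max_t\sum_{i=0}^3\|\partial_t^i(u-w)\|_0 .$$

*Proof.* Let $E=\tilde M-M$. The eigenvalues $t$ of $SM$ lie in $[\kappa^{-1},1]$, where $1-t\le t^{-1}-1\le\kappa(1-t)$. Hence
$$M(M^{-1}-S)M\preceq E\preceq\kappa\,M(M^{-1}-S)M. \tag{3.1}$$
For $v\in V_h$ we have $Mv=y(f)+y(v-f)$. By (L1) and (L2),
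$$\|v\|_E\lesssim h^j\|f\|_j+\|v-f\|_0,\qquad f\in H^j\cap H_0^1,\quad 1\le j\le s. \tag{3.2}$$
Taking $f=v$ and $j=1$ gives $E\preceq\gamma K$ with $\gamma\lesssim h^2$.

1. This follows from $E\succeq0$ and the Courant–Fischer theorem, as in [1].

2. By the Babuška–Osborn theory [13], $0\le\lambda_{h,k}-\lambda_k\lesssim h^{2p}$, and the spans of the first $m$ exact and discrete eigenfunctions have gap $O(h^p)$ in $H^1$. By (3.2), $\|v\|_E^2\le\eta\|v\|_K^2$ on the discrete span, with $\eta\lesssim h^{2s}+h^{2p}$. Let $P$ project onto the eigenvectors of $K^{-1/2}MK^{-1/2}$ belonging to its $m$ largest eigenvalues. Since $W=K^{-1/2}EK^{-1/2}$ is positive semidefinite,
$$W\preceq2PWP+2(I-P)W(I-P)\preceq2\eta P+2\gamma(I-P).$$
For small $h$ we have $\lambda_{h,m+1}^{-1}+2\gamma\le\lambda_{h,k}^{-1}$. Therefore $\tilde\lambda_{h,k}^{-1}\le\lambda_{h,k}^{-1}+2\eta$.

3. The difference $\vartheta=w-\tilde u_h$ has zero initial data and solves $\tilde M\ddot\vartheta+K\vartheta=y(\ddot w-\ddot u)+E\ddot w$. Multiply by $\dot\vartheta$, integrate in time, and integrate the last term by parts. Using $\|\dot\vartheta\|_M\le\|\dot\vartheta\|_{\tilde M}$ and $\|\vartheta\|_E\lesssim h\|\vartheta\|_K$, we get
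$$\max_t\big(\|\dot\vartheta\|_{\tilde M}+\|\vartheta\|_K\big)\lesssim\max_t\big(\|\ddot w-\ddot u\|_0+h\|\partial_t^2w\|_E+h\|\partial_t^3w\|_E\big).$$
The claim follows from (3.2) and Poincaré's inequality. ∎

### 3.2 A chain of banded inverses

A matrix is *totally nonnegative* (*totally positive*) if all its minors are nonnegative (positive). We write $A[I|J]$ for the minor with rows $I$ and columns $J$, both in increasing order. A maximal minor of a tall matrix is written $C[I]$, and $k{:}l=\{k,\dots,l\}$.

We need a sign property of a partial sum of a Plücker relation. Inequalities of this kind were established for all weakly separated index sets by Soskin and Vishwakarma [12]. We give a direct proof of the one that we use.

**Lemma 3.2.** Let $F\in\mathbb R^{b\times n}$ have positive maximal minors $\Delta(J)$. Let $I=\{i_0<\dots<i_b\}$, $1\le k\le n-b$ and $\Gamma=(k+1){:}(k+b-1)$. Then
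$$\sum_{r:\ i_r\le k}(-1)^r\,\Delta(I\setminus i_r)\,\Delta(\Gamma\cup i_r)\ge0 .$$

*Proof.* Let $f_i$ be the columns of $F$ and $\alpha_r=(-1)^r\Delta(I\setminus i_r)$, so that $\sum_r\alpha_rf_{i_r}=0$. Set
$$g=\sum_{i_r\le k}\alpha_rf_{i_r}=-\sum_{i_r>k}\alpha_rf_{i_r},\qquad \psi(J)=\det(g,F_J)\quad\text{for }|J|=b-1 .$$
We must show that $\psi(\Gamma)\ge0$. Let $I_-$ and $I_+$ be the parts of $I$ below $k+1$ and above $k+b-1$. If either is empty, then $\psi(\Gamma)=0$. Otherwise $i_0\in I_-$ and $i_b\in I_+$. We then prove $\psi(J)\ge0$ whenever $I\cap\Gamma\subset J\subset(I\cup\Gamma)\setminus\{i_0,i_b\}$, by induction on $|J\setminus I|$.

If $J\supset I_-\setminus i_0$, the first formula for $g$ gives $\psi(J)=\Delta(I\setminus i_0)\Delta(J\cup i_0)>0$. If $J\supset I_+\setminus i_b$, the second gives $\psi(J)=\Delta(I\setminus i_b)\Delta(J\cup i_b)>0$. These cases include $J\subset I$.

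In the remaining case, choose $u\in I_-\setminus i_0$ and $v\in I_+\setminus i_b$ outside $J$. By counting, $J$ contains some $x\in\Gamma\setminus I$, and $u<x<v$. With $J'=J\setminus x$, the three-term Plücker relation for the matrix $(g,F)$ reads
$$\psi(J)\,\Delta(J'\cup\{u,v\})=\psi(J'\cup u)\,\Delta(J'\cup\{x,v\})+\psi(J'\cup v)\,\Delta(J'\cup\{u,x\}).$$
The right-hand side is nonnegative by the induction hypothesis. ∎

Row-sum lumping is exact on the vector $\mathbf 1$ of all ones. The next theorem gains one more exact vector with each additional band. Matching a banded matrix on several test vectors is a known device in incomplete factorization [11]. The point here is that the resulting matrices are ordered.

**Theorem 3.3.** Let $A\in\mathbb R^{n\times n}$ be symmetric positive definite and totally nonnegative. Let $C\in\mathbb R^{n\times(m+1)}$ have full column rank and first column $\mathbf 1$. Let $C_b$ consist of its first $b+1$ columns, and assume that the maximal minors of each $C_b$ are nonnegative. Set $Y_b=AC_b$. Then there are symmetric matrices $S_0,\dots,S_m$ with the following properties.

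1. $S_b$ has bandwidth $b$ and $S_bAC_b=C_b$.
2. $\mathcal L(A)=S_0^{-1}\succeq S_1^{-1}\succeq\dots\succeq S_m^{-1}\succeq A$.
3. For $1\le b\le m$ and $1\le k\le n-b$,
$$(-1)^b(S_b)_{k,k+b}\;Y_b[k{:}k+b]\ \ge\ A[k{:}k+b-1\,|\,k+1{:}k+b]\;C_b[k{:}k+b].$$
4. If all minors $Y_b[k{:}k+b]$ are nonzero, property 1 determines $S_b$.

*Proof.* *Step 1: an expansion of $A^{-1}$.* Assume first that $A=F^TF$ with $F$ square and totally positive, that $m=n-1$, and that all maximal minors of all $C_b$ are positive. We allow any first column in this step. By the Cauchy–Binet formula, the maximal minors of the $Y_b$ are positive too.

Let $e_{0,k}$ be the unit vectors. For $\nu\ge1$ and $1\le k\le n-\nu$, let $e_{\nu,k}\neq0$ be supported on $k{:}k+\nu$ and orthogonal to the columns of $Y_{\nu-1}$. By Cramer's rule, its $\nu+1$ entries are nonzero and alternate in sign. The matrix $e_{\nu,k}e_{\nu,k}^T$ has bandwidth $\nu$. Its only nonzero entry on the $\nu$th superdiagonal is in row $k$ and has sign $(-1)^\nu$. These matrices therefore form a basis of the symmetric matrices, and we may write
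$$A^{-1}=\sum_{\nu=0}^{n-1}\sum_k u_{\nu,k}\,e_{\nu,k}e_{\nu,k}^T,\qquad S_b:=\sum_{\nu=0}^{b}\sum_k u_{\nu,k}\,e_{\nu,k}e_{\nu,k}^T .$$
The terms with $\nu>b$ annihilate $Y_b$, so $S_bY_b=C_b$. In particular $u_{0,k}>0$.

*Step 2: the signs.* Fix $b\ge1$ and $k$. Let $c_j,y_j\in\mathbb R^{b+1}$ be the rows of $C_b,Y_b$, and define the skew form $\langle u,v\rangle=\det(u,v,y_{k+1},\dots,y_{k+b-1})$. We compute $\sum_{j\le k}\langle c_j,y_j\rangle$ in two ways.

First, insert $c_j=\sum_l(S_b)_{jl}\,y_l$. The terms with $l\le k$ cancel by symmetry, and those with $l\in\Gamma=(k+1){:}(k+b-1)$ vanish. Because of the bandwidth, only $j=k$, $l=k+b$ remains, and
$$\sum_{j\le k}\langle c_j,y_j\rangle=(-1)^b(S_b)_{k,k+b}\;Y_b[k{:}k+b]. \tag{3.3}$$

Second, $\langle c_j,y_j\rangle=\det(NC_b)$, where the rows of $N$ are the $j$th unit vector followed by the rows $j\cup\Gamma$ of $A$. Apply the Cauchy–Binet formula and expand along the first row:
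$$\sum_{j\le k}\langle c_j,y_j\rangle=\sum_{I=\{i_0<\dots<i_b\}}C_b[I]\sum_{r:\ i_r\le k}(-1)^rA[\Gamma\cup i_r\,|\,I\setminus i_r].$$
Since $A[J|J']=\sum_XF[X|J]\,F[X|J']$, Lemma 3.2 applied to each set of rows $X$ shows that every inner sum is nonnegative. Keeping only $I=k{:}k+b$ gives property 3. Hence $u_{b,k}\ge0$, and $0\prec S_0\preceq S_1\preceq\dots\preceq A^{-1}$.

*Step 3: the general case.* The Cholesky factor $F$ of $A$ is totally nonnegative, and $G_\varepsilon=(\varepsilon^{(i-j)^2})_{i,j}$ is totally positive for $0<\varepsilon<1$ [14]. Replace $F$ by $G_\varepsilon F$ and $C$ by $G_\varepsilon C$. All relevant minors become positive by Cauchy–Binet. Complete $G_\varepsilon C$ to a square matrix by successively appending columns $(t^j)_j$. Each time, the new maximal minors are positive for $t$ large enough.

Steps 1 and 2 now apply. The resulting matrices lie between $0$ and $(F^TG_\varepsilon^2F)^{-1}$, so they converge along a subsequence as $\varepsilon\to0$. The limits satisfy properties 1 and 3 and the Loewner inequalities. Since $S_0$ is diagonal and $S_0A\mathbf 1=\mathbf 1$, we have $S_0=\mathcal L(A)^{-1}$.

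*Step 4: uniqueness.* Let $X$ be symmetric of bandwidth $b$ with $XY_b=0$. If its first $k-1$ rows vanish, row $k$ is supported on at most $b+1$ consecutive indices. The corresponding rows of $Y_b$ are independent, so row $k$ vanishes as well. ∎

**Example 3.4.** If the second column of $C$ is $\xi$, then (3.3) gives
$$(S_1)_{k,k+1}=-\frac{1}{Y_1[k{:}k+1]}\sum_{j\le k<l}A_{jl}(\xi_l-\xi_j),$$
and $S_1A\mathbf 1=\mathbf 1$ determines the diagonal. For uniform quadratic B-splines, the interior stencil is $h^{-1}(-\tfrac14,\tfrac32,-\tfrac14)$.

### 3.3 B-splines and Kronecker products

Let $B_1,\dots,B_n$ be the B-splines of degree $p\ge1$ on an open knot vector $t_1\le\dots\le t_{n+p+1}$ in $[0,1]$. Interior knots have multiplicity at most $p$, and $h$ is the largest knot span. Then $V_h=\operatorname{span}\{B_2,\dots,B_{n-1}\}$. A bar marks matrices associated with all $n$ functions. We use the following classical facts, valid for arbitrary knots [15].

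- Collocation matrices of B-splines are totally nonnegative. The minor with functions $B_{k_i}$ and increasing points $x_i$ is positive if $B_{k_i}(x_i)>0$ for all $i$ (Schoenberg–Whitney).
- $\sum_jc_j^2\int B_j\lesssim\|\sum_jc_jB_j\|_0^2$, with a constant depending only on $p$.
- $\operatorname{dist}_{L^2}(f,V_h)\lesssim h^j\|f\|_j$ for $f\in H^j\cap H_0^1$ and $1\le j\le p+1$. The same holds for the full spline space without boundary conditions.

By the integral Cauchy–Binet formula, $\bar M$ is totally nonnegative. Let $C$ contain the B-spline coefficients of $1,x,\dots,x^p$. In the Bernstein basis this is the scaled Pascal matrix $\big(\binom i\nu/\binom p\nu\big)_{i,\nu}$, and inserting a knot multiplies it by a nonnegative bidiagonal matrix. Hence $C$ is totally nonnegative. Moreover, $Y_b[k{:}k+b]>0$, being the integral of a collocation minor against a Vandermonde determinant and a positive weight.

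Theorem 3.3 thus gives unique matrices $\bar S_0\preceq\dots\preceq\bar S_p\preceq\bar M^{-1}$. By the second fact, $\bar S_0\succeq\kappa^{-1}\bar M^{-1}$. For $\rho=1$, uniqueness identifies these matrices with those of [5]. We impose boundary conditions by restricting $\bar S^{-1}$, as proposed in [8].

**Lemma 3.5.** Let $\bar S$ have bandwidth $b$ and satisfy $\kappa^{-1}\bar M^{-1}\preceq\bar S\preceq\bar M^{-1}$. Define $S$ by minimizing $y^T\bar Sy$ over $y_1$ and $y_n$. Then $S$ has bandwidth $b$, satisfies (L1), and
$$\mathcal D_S(f)\lesssim\mathcal D_{\bar S}(f)+h^{2j}\|f\|_j^2,\qquad f\in H^j\cap H_0^1,\quad 1\le j\le p+1 .$$

*Proof.* Eliminating the first or last unknown preserves the bandwidth. The inverse of the Schur complement $S$ is a principal submatrix of $\bar S^{-1}$, which gives (L1). For $v\in V_h$ we have $y(f)^TSy(f)\ge2(f,v)_\rho-v^TS^{-1}v$. Together with (3.1) for $\bar S$, this yields
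$$\mathcal D_S(f)\le\|f-v\|_\rho^2+\kappa\,\mathcal D_{\bar S}(v)\le(1+2\kappa)\|f-v\|_\rho^2+2\kappa\,\mathcal D_{\bar S}(f).$$
The second step uses that $\mathcal D_{\bar S}$ is a positive semidefinite form bounded by $\|\cdot\|_\rho^2$. Now minimize over $v$. ∎

**Theorem 3.6.** Let $V_h$ be a tensor product spline space of degree $p$ on $(0,1)^d$ with arbitrary knots, and let $\rho(x)=\prod_i\rho_i(x_i)$. There are matrices $S^{(0)},\dots,S^{(p)}$ with the following properties.

1. $S^{(b)}$ is a Kronecker product of $d$ matrices of bandwidth $b$.
2. $(S^{(0)})^{-1}\succeq(S^{(1)})^{-1}\succeq\dots\succeq(S^{(p)})^{-1}\succeq M$. The first matrix is the row-sum lumped mass, with sums taken before the boundary functions are removed.
3. $S^{(b)}$ is an inverse lumping of order $2b+2$. The constants depend only on $p$, $d$ and the upper and lower bounds of the $\rho_i$.

*Proof.* Apply Lemma 3.5 to $\bar S_b$ in each direction and take the Kronecker product. Both operations preserve the Loewner order of positive definite matrices. This proves properties 1 and 2 and (L1).

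For (L2), first let $d=1$ and $Qf=\sum_{i,l}B_i(\bar S_b)_{il}(f,B_l)_\rho$. This operator is self-adjoint on $L^2_\rho$, satisfies $0\preceq Q\preceq I$, and reproduces polynomials of degree $b$. The value $Qf(x)$ depends only on $f$ within distance $\delta=(p+b+1)h$ of $x$. Also $\mathcal D_{\bar S_b}(f)=(f,(I-Q)f)_\rho$.

Let $1\le j\le b+1$ and $J_r=[r\delta,(r+1)\delta]\cap[0,1]$. Up to a polynomial of degree $j-1$, we have $f=\sum_rf_r$, where $f_r$ is the $j$-fold primitive from $0$ of $f^{(j)}1_{J_r}$. On each side of $J_r$, the function $f_r$ is a polynomial of degree less than $j$. Hence $(I-Q)f_r$ is supported in $J_{r-1}\cup J_r\cup J_{r+1}$. It is also orthogonal to polynomials of degree $b$, and therefore to $f_{r'}$ for $|r-r'|\ge2$. By the Cauchy–Schwarz inequality and locality,
$$\mathcal D_{\bar S_b}(f)\le3\sum_r(f_r,(I-Q)f_r)_\rho\le3\sum_r\int_{J_{r-2}\cup\dots\cup J_{r+2}}\rho f_r^2\le3\|\rho\|_\infty(3\delta)^{2j}\|f^{(j)}\|_0^2 .$$
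Lemma 3.5 transfers the bound $O(h^{2j}\|f\|_j^2)$ to $V_h$.

For $d>1$, let $Q_i$ be the corresponding operator with boundary conditions, acting in the variable $x_i$. The $Q_i$ commute and lie between $0$ and $I$, so $I-\prod_iQ_i\preceq\sum_i(I-Q_i)$. It remains to integrate the univariate estimates. ∎

### 3.4 An order barrier

Theorem 3.6 reaches order $2p$ with $b=p-1$. The next result shows that no smaller bandwidth suffices. It does not assume that $\tilde M$ is Toeplitz, nonnegative or mass preserving.

**Theorem 3.7.** Let $d=1$ and $\rho=a=1$, let the knots be uniform with simple interior knots, and let $0\le b\le p-2$. There are $c,h_0>0$, depending only on $p$, with the following property. If $h\le h_0$ and $\tilde M\succeq M$, and if $\tilde M$ or $\tilde M^{-1}$ has bandwidth $b$, then
$$\max_{1\le k\le4p}(\lambda_{h,k}-\tilde\lambda_{h,k})\ge c\,h^{2b+2}.$$

*Proof.* Let $E=\tilde M-M$ and $\delta=\max_{k\le4p}(\tilde\lambda_{h,k}^{-1}-\lambda_{h,k}^{-1})$. It suffices to prove $\delta\gtrsim h^{2b+2}$, and we may assume $\delta\le1$. Then $E\preceq\tilde\lambda_{h,1}^{-1}K\lesssim K$.

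*Step 1: $E$ is small on smooth vectors.* By Ky Fan's maximum principle, the first $4p$ $K$-orthonormal eigenvectors $u_k$ of $(K,M)$ satisfy $\sum_k\|u_k\|_E^2\le4p\delta$. Their span has gap $O(h^p)$ in $H^1$ from $\mathcal T=\operatorname{span}\{\sin k\pi x:k\le4p\}$.

Let $\beta_j$, $j\in\mathbb Z$, be the uniform B-splines centred at $x_j=(j-\frac{p+1}2)h$. They coincide with the $B_j$ except near the endpoints. Set $q=2p+1$. Suppose that $\psi$ lies in a bounded subset of $\mathcal T$ and is $O(h^q)$ within distance $O(h)$ of $0$ and $1$. Write $\vec\psi=(\psi(x_j))_{j=2}^{n-1}$.

The spline with coefficients $\vec\psi$ differs from $\sum_{j\in\mathbb Z}\psi(x_j)\beta_j$ by $O(h^{q-1/2})$ in $H^1(0,1)$. By Poisson summation, the latter is within $O(h^p)$ of a bounded element of $\mathcal T$ in $H^1$. Consequently
$$\|\vec\psi\|_E\lesssim\eta:=\delta^{1/2}+h^p. \tag{3.4}$$

*Step 2: a test matrix that vanishes on the band.* Define
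$$\Psi(x,x')=\sin^q\!\pi x\,\sin^q\!\pi x'\prod_{i=0}^b\big(\cos\pi(x-x')-\cos i\pi h\big)\big(\cos\pi(x+x')-\cos i\pi h\big).$$
With $t=\cos\pi x$ and $t'=\cos\pi x'$, the $i$th factor equals $t^2+t'^2-2tt'\cos i\pi h-\sin^2i\pi h$. Hence $Z=(\Psi(x_j,x_l))_{j,l}$ is a combination, with bounded coefficients, of the matrices $\vec\varphi_i\vec\varphi_{i'}^{\,T}$, where
$$\varphi_i=\sin^q\!\pi x\,\cos^i\!\pi x\in\mathcal T,\qquad 0\le i\le2b+2 .$$
Moreover, $Z_{jl}=0$ for $|j-l|\le b$. Let $hm_r=\int\beta_0\beta_r$ be the interior stencil of $M$. Let $(g_r)$ be the convolution inverse of $(m_r)$, which decays exponentially.

If $\tilde M$ has bandwidth $b$, then $\operatorname{tr}(MZ)=-\operatorname{tr}(EZ)$. By (3.4),
$$\Big|h\sum_j\sum_{r\in\mathbb Z}\sigma_r\Psi(x_j,x_j+rh)\Big|\lesssim\eta^2+h^q \tag{3.5}$$
holds with $\sigma_r=m_r$.

If $S=\tilde M^{-1}$ has bandwidth $b$, set $X=M^{-1}-S$. Then $0\preceq X\preceq M^{-1}$ and $MXM\preceq E$. The functions $\psi_i=\sum_rg_r\varphi_i(\cdot+rh)$ satisfy the hypotheses of Step 1. Furthermore, $M\vec\psi_i-h\vec\varphi_i$ has $O(1)$ nonzero entries, each of size $O(h^{q+1})$. Since $M^{-1}\lesssim h^{-1}I$, we obtain
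$$h\|\vec\varphi_i\|_X\lesssim\eta,\qquad h^2\vec\varphi_i^{\,T}M^{-1}\vec\varphi_{i'}=h\,\vec\varphi_i^{\,T}\vec\psi_{i'}+O(h^q).$$
As $\operatorname{tr}(M^{-1}Z)=\operatorname{tr}(XZ)$, estimate (3.5) now holds with $\sigma_r=g_r$.

*Step 3: evaluation.* Taylor expansion gives
$$\Psi(x,x+rh)=(\pi h)^{2b+2}\sin^{2q+2b+2}(\pi x)\prod_{i=0}^b(r^2-i^2)+O(h^{2b+3}),$$
with a remainder that grows at most polynomially in $r$. With $\zeta=2\cos\theta-2$ we have
$$\cos r\theta=\sum_{\nu\ge0}\frac{\zeta^\nu}{(2\nu)!}\prod_{i=0}^{\nu-1}(r^2-i^2).$$
So $\sum_r\sigma_r\prod_{i=0}^b(r^2-i^2)$ is $(2b+2)!$ times the coefficient of $\zeta^{b+1}$ in $\sum_r\sigma_r\cos r\theta$.

The zeros of the Euler–Frobenius polynomial $\sum_rm_rz^{r+p}$ are negative and come in reciprocal pairs [16]. Hence $\sum_rm_r\cos r\theta=\prod_{i=1}^p(1+\gamma_i\zeta)$ with all $\gamma_i>0$. The coefficient of $\zeta^{b+1}$ is nonzero both in this product and in its reciprocal. The left-hand side of (3.5) is therefore $\asymp h^{2b+2}$. Since $2b+2<2p$, it follows that $\delta\gtrsim h^{2b+2}$. ∎

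**Corollary 3.8.** For this model problem and every $p\ge2$, the matrices $P_1,\dots,P_p$ of [1] are exactly second order accurate: $\lambda_1-\lambda_1(K,P_i)\asymp h^2$.

*Proof.* Since $M\preceq P_i\preceq P_1\preceq(S^{(0)})^{-1}$, the upper bound follows from Theorems 3.1 and 3.6. For the lower bound, let $u$ be the first $K$-normalized eigenvector of $(K,M)$. Then
$$\lambda_1(K,P_i)^{-1}-\lambda_{h,1}^{-1}\ge u^T(P_i-M)u=\sum_{l-j\ge i}M_{jl}(u_l-u_j)^2 .$$
Away from the endpoints, the quotients $(u_{j+1}-u_j)/h$ are the B-spline coefficients of $u'$. By $H^1$ convergence and B-spline stability, they approach the samples of a fixed nonzero multiple of $\cos\pi x$ in mean square. The terms with $l=j+p$ thus already sum to $\gtrsim h^2$. Finally, $\lambda_{h,1}-\lambda_1=O(h^{2p})$. ∎

## 4 Inverse lumping without Kronecker structure

### 4.1 Single-patch geometries

In this subsection the interior knots are simple, the knot spans are $\asymp h$, and $0\le b\le p-1$. The weight $\rho\in C^{b+1}$ is positive but need not be separable.

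The idea is to bound $\int g^2/\rho$ from below by a weighted sum of squares of local functionals that do not depend on $\rho$. Such a rule can be applied one direction at a time. In one dimension, let $z_k^{(0)}=\int gB_k\big/\int B_k$.

**Lemma 4.1.** Let $d=1$ and let $h$ be small enough. There are linear functionals $\phi_\alpha$, independent of $\rho$, and weights $\omega_\alpha[\rho]\asymp1$ with the following properties.

1. Each $\phi_\alpha$ is a combination, with bounded coefficients, of at most $b+1$ consecutive averages $z_k^{(0)}$, $2\le k\le n-1$. Each of these averages is one of the $\phi_\alpha$ and occurs in $O(1)$ of them.
2. The quantity $\int g^2/\rho-h\sum_\alpha\omega_\alpha\phi_\alpha(g)^2$ is nonnegative for $g\in L^2$. It is $\lesssim h^{2j}\|g\|_j^2$ for $g\in H^j\cap H_0^1$ and $1\le j\le b+1$.
3. If $\rho$ also depends on parameters and is $C^{b+1}$ in all variables, then the $\omega_\alpha$ are bounded in $C^{b+1}$ as functions of the parameters.

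The constants and the threshold for $h$ depend only on $p$, the mesh ratio, and bounds for $1/\rho$ and $\|\rho\|_{C^{b+1}}$.

*Proof.* *Step 1: repeated lumping of the inverse.* Define
$$z_k^{(\nu+1)}=\frac{z_{k+1}^{(\nu)}-z_k^{(\nu)}}{w_{\nu,k}},\qquad w_{\nu,k}=\frac{t_{k+p+\nu+2}-t_k}{(p+\nu+2)h}\asymp1 .$$
By the derivative formula for B-splines and integration by parts, $z_k^{(\nu)}=h^\nu\int g^{(\nu)}N_{\nu,k}$ for $g\in H^\nu$. Here $N_{\nu,k}$ is the B-spline with knots $t_k,\dots,t_{k+p+\nu+1}$ and unit integral. In particular,
$$h\,|z^{(\nu)}|^2\lesssim h^{2\nu}\|g^{(\nu)}\|_0^2. \tag{4.1}$$

Let $y=(\int gB_k)_k=y(g/\rho)$, $D=\operatorname{diag}(\int B_k)$ and $X_0=h^{-1}D\bar M^{-1}D$. Define recursively
$$u_\nu=X_\nu\mathbf 1,\qquad (X_{\nu+1})_{kl}=-w_{\nu,k}w_{\nu,l}\sum_{i\le\min(k,l)}\ \sum_{j>\max(k,l)}(X_\nu)_{ij}. \tag{4.2}$$
Every symmetric $X$ satisfies $z^TXz=\sum_k(X\mathbf 1)_kz_k^2-\sum_{i<j}X_{ij}(z_j-z_i)^2$. Writing $z_j-z_i$ as a sum of consecutive differences gives, for each $r\le p+1$,
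$$y^T\bar M^{-1}y=h\sum_{\nu<r}\sum_ku_{\nu,k}\big(z_k^{(\nu)}\big)^2+h\,(z^{(r)})^TX_r\,z^{(r)}. \tag{4.3}$$

Call a family of matrices *decaying* if $|X_{ij}|\lesssim\theta^{|i-j|}$ for a fixed $\theta<1$. The inverse of a banded positive definite matrix with spectrum $\asymp1$ is decaying [17], so $X_0$ is decaying. Products and the recursion (4.2) preserve this property.

*Step 2: constant weight.* A hat marks the case $\rho=1$. The last term of (4.3) annihilates the moments of polynomials of degree less than $r$. By uniqueness in Theorem 3.3, the double sum equals $y^T\bar S_{r-1}y$. Comparing outermost diagonals gives $\hat u_{\nu,k}\asymp h(-1)^\nu(\bar S_\nu)_{k,k+\nu}$.

Clearly $\hat u_{0,k}\asymp1$. For $1\le\nu\le p$, property 3 of Theorem 3.3 bounds $(-1)^\nu(\bar S_\nu)_{k,k+\nu}$ from below by a quotient of three minors. All three are positive:

- The minor of $Y_\nu$ was treated in Section 3.3.
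- For the minor of $\bar M$, choose increasing points $x_i\in(t_{k+i},t_{k+i+p})$ and use the Schoenberg–Whitney theorem in the Cauchy–Binet integral.
- For the minor of $C_\nu$, suppose a polynomial of degree at most $\nu$ has $\nu+1$ consecutive zero coefficients. Since the interior knots are simple, each of its derivatives up to order $\nu$ has a zero coefficient. Descending from order $\nu$, they all vanish.

The quotient depends continuously on finitely many neighbouring knots. It is translation invariant and homogeneous of degree $-1$. By compactness of the rescaled local knot configurations, it is $\gtrsim h^{-1}$. Hence $\hat u_{\nu,k}\gtrsim1$ for $\nu\le p$. Since $\bar S_{b+1}\preceq\bar M^{-1}$, identity (4.3) also gives
$$\hat X_{b+1}\succeq\operatorname{diag}(\hat u_{b+1})\gtrsim I .$$

*Step 3: variable weight.* Let $\hat M$ be the unweighted Gram matrix and $\Sigma=\operatorname{diag}(1/\rho(t_k))$, truncated to the required size. We have
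$$\bar M^{-1}-\Sigma\hat M^{-1}=\bar M^{-1}\big(\hat M\Sigma^{-1}-\bar M\big)\Sigma\hat M^{-1},$$
and the matrix in parentheses is banded with entries $O(h^2)$. So $h^{-1}(X_0-\Sigma\hat X_0)$ is decaying. In (4.2) we have $|1/\rho(t_i)-1/\rho(t_k)|\lesssim h(j-i)$. By induction, $h^{-1}(X_\nu-\Sigma\hat X_\nu)$ is decaying for all $\nu\le b+1$. It follows that
$$u_{\nu,k}=\hat u_{\nu,k}/\rho(t_k)+O(h),\qquad \|X_{b+1}-\Sigma^{1/2}\hat X_{b+1}\Sigma^{1/2}\|_2\lesssim h .$$
For small $h$, therefore, $u_{\nu,k}\asymp1$ for $\nu\le b$, and $X_{b+1}\succeq0$.

Define $\bar S$ by $y^T\bar Sy=h\sum_{\nu\le b}\sum_ku_{\nu,k}(z_k^{(\nu)})^2$. Then $\bar S\preceq\bar M^{-1}$, and the terms with $\nu=0$ give $\bar S\gtrsim h^{-1}I\gtrsim\bar M^{-1}$. Taking $r=j\le b+1$ in (4.3) and using (4.1), we get $y^T(\bar M^{-1}-\bar S)y\lesssim h^{2j}\|g\|_j^2$. Adding the spline approximation error of $g/\rho$ yields $\mathcal D_{\bar S}(g/\rho)\lesssim h^{2j}\|g\|_j^2$.

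*Step 4: boundary conditions.* We apply Lemma 3.5. Only the terms $z_1^{(\nu)}=a_\nu z_1^{(0)}+\ell_\nu$ involve $y_1$. Here $|a_\nu|\asymp1$, and $\ell_\nu$ is a $\rho$-independent combination of $z_2^{(0)},\dots,z_{\nu+1}^{(0)}$. Lagrange's identity gives
$$\min_{z}\sum_{\nu\le b}u_{\nu,1}(a_\nu z+\ell_\nu)^2=\sum_{\mu<\nu\le b}\frac{u_{\mu,1}u_{\nu,1}}{\sum_{i\le b}u_{i,1}a_i^2}\,(a_\mu\ell_\nu-a_\nu\ell_\mu)^2 .$$
This is again a sum of squares of $\rho$-independent functionals with weights $\asymp1$. The right endpoint is treated in the same way, and properties 1 and 2 follow.

Finally, the parameter derivatives of $\bar M^{-1}$ are sums of products of $\bar M^{-1}$ and derivatives of $\bar M$. Hence the derivatives of $X_0$ up to order $b+1$ are decaying. Since (4.2) is linear, property 3 follows. ∎

**Theorem 4.2.** Let $\rho\in C^{b+1}([0,1]^d)$ be positive. For all small $h$ there is an inverse lumping $S$ of order $2b+2$ with bandwidth $b$ in each direction. That is, $S_{\mathbf{ij}}=0$ if the multi-indices differ by more than $b$ in some component.

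*Proof.* Let $\mathbf m(g)=(\int gB_{\mathbf i})_{\mathbf i}$ be the unweighted moments. We construct by induction on $d$ a matrix $S[\rho]\gtrsim h^{-d}I$ with the stated sparsity such that
$$\int g^2/\rho-\mathbf m(g)^TS[\rho]\,\mathbf m(g) \tag{4.4}$$
is nonnegative on $L^2$ and is $\lesssim h^{2j}\|g\|_j^2$ on $H^j\cap H_0^1$, for $1\le j\le b+1$. The constants and thresholds are uniform over weights with given bounds for $1/\rho$ and $\|\rho\|_{C^{b+1}}$. Since $M^{-1}\lesssim h^{-d}I$, setting $g=\rho f$ then proves the theorem.

The case $d=1$ is Lemma 4.1. For $d>1$, write $x=(x',x_d)$ and set
$$g_\alpha(x')=\phi_\alpha\big(g(x',\cdot)\big),\qquad \omega_\alpha(x')=\omega_\alpha[\rho(x',\cdot)] .$$
By property 3 of Lemma 4.1, the induction hypothesis applies uniformly to the weights $1/\omega_\alpha$. Define
$$\mathbf m(g)^TS[\rho]\,\mathbf m(g)=h\sum_\alpha\mathbf m(g_\alpha)^TS[1/\omega_\alpha]\,\mathbf m(g_\alpha).$$
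Because $\phi_\alpha$ does not depend on $x'$, the vector $\mathbf m(g_\alpha)$ is a combination of at most $b+1$ consecutive slices of $\mathbf m(g)$. So $S[\rho]$ is well defined and has the stated sparsity. Keeping only the $\alpha$ for which $\phi_\alpha$ is an average gives $S[\rho]\gtrsim h^{-d}I$.

Now (4.4) equals
$$\int\Big(\int\frac{g^2}{\rho}\,dx_d-h\sum_\alpha\omega_\alpha g_\alpha^2\Big)dx'+h\sum_\alpha\Big(\int\omega_\alpha g_\alpha^2\,dx'-\mathbf m(g_\alpha)^TS[1/\omega_\alpha]\,\mathbf m(g_\alpha)\Big).$$
Every bracket is nonnegative. If $g\in H^j\cap H_0^1$, the same holds for each $g_\alpha$, and the total is $\lesssim h^{2j}\big(\|g\|_j^2+h\sum_\alpha\|g_\alpha\|_j^2\big)$. Property 1 of Lemma 4.1 gives $h\sum_\alpha\phi_\alpha(v)^2\lesssim\|v\|_0^2$. Applying this to the $x'$-derivatives of $g$ yields $h\sum_\alpha\|g_\alpha\|_j^2\lesssim\|g\|_j^2$. ∎

With $b=p-1$, the matrix $S$ has order $2p$ and at most $(2p-1)^d$ nonzero entries per row. For comparison, $M$ has $(2p+1)^d$. The construction only inverts univariate matrices.

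### 4.2 Multipatch and trimmed geometries

We now work in the physical domain, with $\rho$ merely measurable, and normalize $\|B_i\|_\rho=1$. Let $\mathcal B(x,r)$ denote a ball. We assume the following.

- (A1) There are points $x_i\in\Omega$ with $\operatorname{supp}B_i\subset\mathcal B(x_i,h)$. Every ball of radius $h$ contains $O(1)$ of them, and $\|B_i\|_\infty\lesssim h^{-d/2}$.
- (A2) The spectrum of $M$ is $\asymp1$.
- (A3) Every ball of radius $h$ inside $\Omega$ contains the support of a nonnegative basis function.

With $h$ a fixed multiple of the mesh size, these assumptions hold for conforming multipatch B-splines or NURBS on quasi-uniform meshes with bi-Lipschitz parametrizations. They also hold for weighted extended B-splines on trimmed domains [18]. Unstabilized bases with very small cut elements may violate them.

**Theorem 4.3.** Assume (A1)–(A3), and let $s\ge1$ and $0<\varepsilon<1$. There is an $\ell$, independent of $h$, such that for all small $h$ there is an inverse lumping $S$ of order $2s$ with
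$$(1-\varepsilon)M^{-1}\preceq S\preceq M^{-1},\qquad S_{ij}=0\quad\text{if }|x_i-x_j|>(2\ell+2)h .$$

*Proof.* Let $r_{ij}=|x_i-x_j|/h$. The matrix $M$ vanishes for $r_{ij}>2$. By (A2) and a Neumann series, $|(M^{-1})_{ij}|\lesssim\theta^{r_{ij}}$ for some $\theta<1$, as in [17]. For a polynomial $q$ of degree less than $s$, let $|q|_i$ be its maximum modulus on $\mathcal B(x_i,h)$.

*Step 1: nearby moments control polynomials.* We claim that, for some fixed $\ell_0$,
$$h^{d/2}|q|_i\lesssim\max_{j:\ r_{ij}\le\ell_0}|y_j(q)|. \tag{4.5}$$
Fix $\Lambda\ge1$. For small $h$, the cone condition gives a ball of radius $2\Lambda h$ inside $\Omega$ at distance $\lesssim\Lambda h$ from $x_i$. Let $\mu=|q(x^*)|$ be the maximum of $|q|$ on the concentric ball of radius $\Lambda h$. On the larger ball, $|\nabla q|\lesssim\mu/(\Lambda h)$ with a constant depending only on $d$ and $s$.

For $\Lambda$ large enough, therefore, $|q|\ge\mu/2$ on $\mathcal B(x^*,h)$. By (A3), this ball contains the support of some $B_j\ge0$. Since $\int\rho B_j\ge1/\|B_j\|_\infty\gtrsim h^{d/2}$, we have $|y_j(q)|\gtrsim h^{d/2}\mu$. Equivalence of norms on polynomials gives $\mu\gtrsim|q|_i$, which proves (4.5).

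*Step 2: truncation with moment correction.* Let $\ell\ge\ell_0$. Since $|y_j(q)|\lesssim h^{d/2}(1+r_{ij})^s|q|_i$, there is $\theta_1<1$ such that
$$\Big|\sum_{j:\ r_{ij}>\ell}(M^{-1})_{ij}\,y_j(q)\Big|\lesssim\theta_1^\ell\,h^{d/2}|q|_i ,$$
uniformly in $\ell$. By (4.5) and the Hahn–Banach theorem, this functional of $q$ equals $\sum_{r_{ij}\le\ell_0}a_{ij}\,y_j(q)$ with $\sum_j|a_{ij}|\lesssim\theta_1^\ell$. Set $a_{ij}=0$ for $r_{ij}>\ell_0$, and define
$$G_{ij}=(M^{-1})_{ij}\,1_{\{r_{ij}\le\ell\}}+a_{ij},\qquad R=M^{-1}-G .$$
Then $R\,y(q)=0$ for all $q$ of degree less than $s$, and $|R_{ij}|\lesssim\theta_2^{\ell+r_{ij}}$ for some $\theta_2<1$. The Schur test gives $\|R\|_2\lesssim\theta_2^\ell$.

We symmetrize $G$ as one does for multigrid smoothers:
$$S=G+G^T-G^TMG=M^{-1}-R^TMR .$$
The first expression gives the sparsity. The second gives the Loewner bounds once $\ell$ is large enough.

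*Step 3: accuracy.* Let $f\in H^j(\Omega)$ with $1\le j\le s$, and extend it boundedly to $\mathbb R^d$. Let $q_i$ be its Bramble–Hilbert polynomial of degree $j-1$ on $\mathcal B(x_i,h)$. Comparing $q_i$ with the corresponding polynomial on a larger ball gives, for a fixed $N$ and all integers $k\ge1$,
$$\|f-q_i\|_{L^2(\mathcal B(x_i,kh))}\lesssim k^Nh^j\,|f|_{H^j(\mathcal B(x_i,kh))}.$$
Since $(Ry(f))_i=(Ry(f-q_i))_i$, it follows that
$$|(Ry(f))_i|\lesssim h^j\sum_{k\ge1}\theta_2^k\,k^{N+d}\,|f|_{H^j(\mathcal B(x_i,kh))}.$$
Each point lies in $O(k^d)$ of the balls $\mathcal B(x_i,kh)$. By Minkowski's inequality, $|Ry(f)|\lesssim h^j\|f\|_j$. As $M^{-1}-S=R^TMR$, this proves (L2). ∎

## 5 Conclusion

The stability guarantee of [1] does not force a loss of accuracy. A symmetric positive definite matrix $\tilde M\succeq M$ with a sparse inverse can retain the eigenvalue rate $2p$ and the transient $L^2$ rate $p+1$ of the consistent mass. On separable or smooth single patches, an inverse of bandwidth $p-1$ per direction suffices. The uniform univariate problem shows that it cannot be narrower. In particular, no diagonal matrix that dominates the B-spline mass matrix exceeds second order on that problem.

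The results have several limits. Theorem 3.3 requires total nonnegativity, which the chain of [1] does not. The mesh thresholds in Section 4 and the radius $\ell$ in Theorem 4.3 are not explicit and may deteriorate quickly with $p$. All integrals are assumed exact, and no numerical experiments have been carried out. Whether the minimal bandwidth can be retained across patch interfaces and trimmed boundaries remains open.
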